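\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title[Absolute continuity for random homeomorphisms]{Random interval
homeomorphisms with absolutely continuous measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

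\begin{abstract}
We study random compositions of two piecewise linear homeomorphisms of
an interval, with two pieces each. For a one-parameter family of such
pairs, Alsed\`a and Misiurewicz showed that the associated skew product
has an attracting graph whose values are uniformly distributed. They
conjectured that for a typical system this distribution is not
absolutely continuous. We prove that it is equivalent to the Lebesgue
measure, with a density in a Sobolev space of positive order, for almost
every system in a neighborhood of their family in the full
five-dimensional parameter space. Locally, the exceptional parameters
form a set of Hausdorff dimension less than five. Thus the conjecture
fails if ``typical'' refers to the Lebesgue measure on this parameter
space.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the statistics of orbits of increasing
homeomorphisms $f_i$ of $I=[0,1]$, chosen independently at each step
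with probabilities $p_i$. We treat such a system as a skew product over
a two-sided Bernoulli shift. In the cases that interest us, the orbits
in $(0,1)$ are attracted by the graph of a measurable function $\phi$
defined on the base. The distribution $\nu$ of $\phi$ is the only
probability measure on $(0,1)$ that is \emph{stationary}, that is,
satisfies $\nu=\sum p_i(f_i)_*\nu$. We ask whether it has a density.

The basic example consists of two piecewise linear maps with two pieces
each, such that $f_0(x)<x<f_1(x)$ on $(0,1)$. Counting the probability
$p_0$, these systems form a five-dimensional space $\cA$. The
\emph{symmetric} ones, with $f_1(x)=1-f_0(1-x)$ and $p_0=p_1=1/2$, form
a two-dimensional space $\cS$, parametrized by the slopes $a=f_0'(0)<1$
and $b=f_1'(0)>1$.

The main result of Alsed\`a and Misiurewicz~\cite{AM} describes the
systems on the curve $1/a+1/b=2$ in $\cS$. For them the graph of $\phi$
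is a forward and a pullback attractor, $\nu$ is the Lebesgue measure,
and almost every level set of $\phi$ is dense in the base (Theorem~3.2,
Corollary~5.11 and Section~6 of~\cite{AM}). They regarded absolute
continuity as a special feature of this curve, and conjectured that it
typically fails, leaving the meaning of ``typically'' open.

The part of this description that concerns attraction is by now known
in great generality. Gharaei and Homburg~\cite{GH} proved
synchronization for diffeomorphisms, Czudek and Szarek~\cite{CS} proved
uniqueness of $\nu$ for homeomorphisms, and Malicet~\cite{Mal} obtained
exponential contraction without any smoothness. For a spectral gap in
the smooth case see~\cite{BM}. The results on the nature of $\nu$ have
supported the conjecture. In infinite-dimensional spaces of
homeomorphisms singularity is generic in the sense of
Baire~\cite{BR,CzS}. In $\cA$, Bara\'nski and \'Spiewak proved
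singularity for certain systems with $\log a/\log b$
rational~\cite{BS1}, and then for an open set of parameters~\cite{BS2}.
They also determined the set $\cL\subset\cA$ on which $\nu$ is the
Lebesgue measure~\cite[Theorem~2.4]{BS1}. It has codimension two. We
know of no earlier result that gives absolute continuity on a subset of
$\cA$ or $\cS$ of positive measure.

Our main result, Theorem~\ref{main}, extends the description
from~\cite{AM} from a curve to almost all points of an open set.
\emph{For almost every system in a neighborhood of $\cL$ in $\cA$, the
graph of $\phi$ attracts exponentially, the measure $\nu$ is equivalent
to the Lebesgue measure and has a density in a Sobolev space $H^s$ with
$s>0$, and almost every level set of $\phi$ is dense. The same holds for
almost every symmetric system in a neighborhood of the curve
$1/a+1/b=2$.} In both cases the exceptional set has locally less than
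full Hausdorff dimension. The new part is the absolute continuity and
what follows from it. We derive it from a general result,
Theorem~\ref{general}, which allows any finite number of maps and
pieces.

The proof plays two facts against each other. Near $\cL$ the equation
of stationarity is almost a case of equality in the Cauchy--Schwarz
inequality. This makes $\nu$, viewed as a function, almost invariant
under any fixed composition of the maps. Some compositions act near $0$
as dilations, with a bounded ratio that changes with the parameter as
fast as we like. On the other hand, the part of $\nu$ with frequencies
of order $2^k$ hardly changes when the parameter moves by much less than
$2^{-k}$. So this part is almost invariant under a whole interval of
dilations, and hence it is small.

Averaging $L^2$ or Sobolev norms over a parameter is the method of
Solomyak~\cite{Sol} and of Peres and Schlag~\cite{PS}, who also bound
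the dimension of the exceptional set. They rely on a transversality
condition for all pairs of itineraries, which we do not assume. The idea
that partial transversality can be enough for an $L^2$ estimate comes
from Tsujii~\cite{Ts}. For random surface diffeomorphisms close to
conservative ones, absolute continuity was obtained by Brown, Lee, Obata
and Ruan~\cite{BLOR}. Our spectral estimate uses the techniques
of~\cite{BG,Th} and the perturbation argument of~\cite{KL}.

In Section~\ref{sec-leb} we study almost invariant functions for systems
close to one that preserves the Lebesgue measure. In
Section~\ref{sec-attr} we prove a spectral gap and describe the
attractor. Section~\ref{sec-meas} contains the general theorem on
absolute continuity, which we apply to maps with two pieces in
Section~\ref{sec-two}. In Section~\ref{sec-vs} we compare the result
with the known singular examples.

We end with a comment and some questions. ``Almost every'' cannot be
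replaced by ``every'', because curves of singular systems
from~\cite{BS1} end on $\cL$. On these curves $\log a/\log b$ is
rational. Are there singular systems arbitrarily close to $\cL$ for
which it is irrational? Can singularity still be generic in $\cA$ in the
sense of Baire? Finally, our neighborhood of $\cL$ comes from
compactness arguments. How large is it?

\section{Almost invariant functions}\label{sec-leb}

Fix integers $m\ge2$ and $\ell\ge1$. A \emph{system} $t$ consists of a
positive probability vector $(p_0,\dots,p_{m-1})$ and increasing
homeomorphisms $f_0,\dots,f_{m-1}$ of $I$, where the graph of each $f_i$
is a polygonal line with $\ell$ marked interior vertices. The ordinates
of the vertices are the \emph{critical values}. Using the probabilities
and the vertices as coordinates, we identify the set of systems with an
open subset of $\R^{2m\ell+m-1}$. We put $g_i=f_i^{-1}$. For a word
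$w=w_1\dots w_n$ we put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$,
$g_w=f_w^{-1}$ and $p_w=p_{w_1}\cdots p_{w_n}$. All these objects depend
on $t$.

We write $|B|$ for the Lebesgue measure of $B$, and $\|\cdot\|$ for the
norm of $L^2=L^2(\R)$ and for the corresponding operator norm. The
indicator $\one_B$ also denotes the operator of multiplication by it.
For a homeomorphism $h$ of $I$ let $K_hu$ be equal to $u\circ h$ on $I$
and to $0$ elsewhere. The operators
\[
P_tu=\sum_ip_iK_{f_i}u,\qquad L_tu=\sum_ip_ig_i'K_{g_i}u
\]
are adjoint to each other, and $L_t$ describes the evolution of
densities.

Let $\bar g_i(y)$ be the larger of the one-sided derivatives of $g_i$ at
$y$ (the only one if $y=0,1$). For bounded functions on $I$ set
\[
Tu(y)=\sum_ip_i\,\bar g_i(y)^{1/2}\,u(g_i(y)).
\]
Until the end of Section~\ref{sec-meas} we fix a system $\tau$ for which
\begin{enumerate}[(I)]
\item the Lebesgue measure is stationary, that is, $\sum p_ig_i=\id$,
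\item the maps $f_i$ have no common fixed point in $(0,1)$,
\item $\sup_IT^n1<1$ for some $n$.
\end{enumerate}
The letter $C$ denotes constants that depend only on $\tau$; any further
dependence is shown by a subscript. The words ``for $t$ near $\tau$''
refer to a neighborhood that may depend on the quantities chosen before.

We begin with a standard martingale argument.

\begin{lemma}\label{mart}
The system $\tau$ has the following properties:
\begin{enumerate}[(a)]
\item $\inf_wg_w(y)=0$ for every $y\in(0,1)$,
\item $P_\tau^nu\to(\int_Iu)\one_I$ in $L^2$ for every $u\in L^2$,
\item for $x=0,1$ we have $\min_if_i'(x)<1<\max_if_i'(x)$ and
$\sum p_i\log f_i'(x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w_1,w_2,\dots$ independently with probabilities $p_i$. By (I),
$Y_n=g_{w_1\dots w_n}(y)$ is a bounded martingale. Almost surely every
symbol occurs infinitely often, so the limit is a common fixed point. By
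(II), it is $1$ with probability $y$ and $0$ with probability $1-y$.
This proves (a).

For $x\in(0,1)$ the event $f_{w_1\dots w_n}(x)\le y$ is the event
$x\le Y_n$, so its probability tends to $y$. This gives (b) for $u$
continuous on $I$. The general case follows, since $\|P_\tau\|\le1$ by
Jensen's inequality and (I).

For $x=0,1$ we have $\sum p_i/f_i'(x)=1$, and by (II) the slopes
$f_i'(x)$ are not all equal to $1$. Together with the strict concavity
of the logarithm this gives (c).
\end{proof}

We number the maps so that $f_0'(0)<1<f_1'(0)$. We also fix $r>0$ such
that for $t$ near $\tau$ all maps $f_i$ are linear on $[0,2r]$.

\begin{remark}
Condition (III) follows from (I) and (II) if no critical value is fixed
by $g_w$ for a nonempty word $w$. Indeed, define $T_+$ like $T$, but
with right derivatives on $[0,1)$. A trajectory meets each critical
value at most once, so $T^n1\le CT_+^n1$. By concavity $T_+1\le1$, and
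near $0$ and near $1$ the function $T_+1$ is constant and less than $1$.
By Lemma~\ref{mart}(a), one map $g_w$ sends all the remaining points
close to $0$. Hence $\sup T_+^{|w|+1}1<1$, and $T^n1\to0$ uniformly.
\end{remark}

\begin{lemma}\label{slopes}
There are $C_0$ and $\gamma\in(0,1)$ with the following property. For
every $n\ge1$ there is $\delta>0$ such that for $t$ near $\tau$ and
every interval $B$ with $|B|\le\delta$,
\begin{equation}\label{eq-slopes}
\sum_{|w|=n}p_w\Bigl(\esssup_{B\cap I}g_w'\Bigr)^{1/2}\le C_0\gamma^n
\qquad\text{and}\qquad \|\one_BL_t^n\|\le C_0\gamma^n.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $\sup T^n1$ is submultiplicative, so by (III) we can choose
$C_0$ and $\gamma$ with $\sup T^n1<C_0\gamma^n$ for all $n$. Let
$t_j\to\tau$ and $y_j\to y$. If $y_j$ lies in the $k$-th piece of the
map $g_i$ of $t_j$ for infinitely many $j$, then $y$ lies in the closed
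$k$-th piece of the map $g_i$ of $\tau$. Hence the upper limit of the
one-sided derivatives at $y_j$ is at most $\bar g_i(y)$. By the chain
rule, if intervals $B_j$ shrink to $y$, then the upper limit of the sums
in~\eqref{eq-slopes} is at most $T^n1(y)$. The first inequality follows
by compactness of $I$. It implies the second one, because
$L_t^nu=\sum p_wg_w'K_{g_w}u$ and
\[
\int_{B\cap I}|g_w'\cdot u\circ g_w|^2\le
\Bigl(\esssup_{B\cap I}g_w'\Bigr)\|u\|^2.\qedhere
\]
\end{proof}

Put $q_t=\sum p_ig_i'$, and let $\zeta_t$ be equal to $1/q_t-1$ on $I$
and to $0$ elsewhere. The functions $\zeta_t$ are uniformly bounded. By
(I), as $t\to\tau$ they tend to $0$ uniformly outside any neighborhood
of the critical values of $\tau$. Covering these values by $m\ell$
intervals of length $\delta$, we get from~\eqref{eq-slopes}
\begin{equation}\label{eq-zeta}
\limsup_{t\to\tau}\|\zeta_tL_t^n\|\le C\gamma^n\qquad(n\ge1).
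\end{equation}

At each point of $I$, the number $L_tu/q_t$ is the mean of the numbers
$u\circ g_i$ with weights $p_ig_i'$. Integrating the formula for the
variance, we obtain
\begin{equation}\label{eq-var}
\sum_i\int_Ip_ig_i'\Bigl|u\circ g_i-\frac{L_tu}{q_t}\Bigr|^2
=\|\one_Iu\|^2-\|L_tu\|^2-\int\zeta_t|L_tu|^2.
\end{equation}

\begin{lemma}\label{growth}
Let $\eps>0$. For $t$ near $\tau$ and all $k\ge0$ we have
$\|L_t^k\one_I\|\le C_\eps(1+\eps)^k$.
\end{lemma}

\begin{proof}
By~\eqref{eq-zeta} there is $n\ge1$ such that
$\|\zeta_tL_t^n\|\le\eps$ for $t$ near $\tau$. Put
$x_k=\|L_t^k\one_I\|$ and $X_k=\max_{j\le k}x_j$. The left-hand side
of~\eqref{eq-var} is nonnegative, so for $k\ge n$
\[
x_{k+1}^2\le x_k^2+\|\zeta_tL_t^{k+1}\one_I\|\,x_{k+1}
\le X_k^2+\eps X_kx_{k+1}.
\]
Thus $X_{k+1}\le(1+\eps)X_k$, while $X_n$ is bounded uniformly in $t$.
\end{proof}

\begin{lemma}\label{almost}
There are $c_0>0$ and a compact interval $J\subset(0,r]$ with the
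following property. If $t_j\to\tau$, $\|u_j\|=1$ and
$\|L_{t_j}u_j-u_j\|\to0$, then
\[
\liminf_{j\to\infty}\|\one_Ju_j\|\ge3c_0\qquad\text{and}\qquad
\lim_{j\to\infty}\|K_{f_w}u_j-u_j\|=0
\]
for every word $w$, where $f_w$ is taken for the system $t_j$.
\end{lemma}

\begin{proof}
The operators $L_{t_j}$ are uniformly bounded, so
$L_{t_j}^nu_j-u_j\to0$ for every $n$. In particular
$\one_Iu_j-u_j\to0$, and by~\eqref{eq-zeta},
$\zeta_{t_j}L_{t_j}u_j\to0$. Hence the right-hand side
of~\eqref{eq-var} tends to $0$, and $L_{t_j}u_j/q_{t_j}-u_j\to0$ in
$L^2(I)$. The weights $p_ig_i'$ are bounded away from $0$, so
$K_{g_i}u_j-u_j\to0$ for each $i$. Applying $K_{f_i}$, we get the same
for $f_i$. By induction on the length of $w$, it holds for $g_w$ and
$f_w$.

Take $n$ with $C_0\gamma^n\le1/4$, and $\delta<1/2$ as in
Lemma~\ref{slopes}. By~\eqref{eq-slopes} for $B=[0,\delta]$ and
$B=[1-\delta,1]$, we have
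$\liminf\|\one_{[\delta,1-\delta]}u_j\|\ge1/2$. By Lemma~\ref{mart}(a)
there are a word $w$ and a compact interval $J\subset(0,r]$ such that
$g_w([\delta,1-\delta])\subset J$ for $t$ near $\tau$. They depend only
on $\tau$. Now
\[
\frac12\le\liminf_{j\to\infty}\|\one_{[\delta,1-\delta]}K_{g_w}u_j\|
\le C\liminf_{j\to\infty}\|\one_Ju_j\|.\qedhere
\]
\end{proof}

The interval $J$ and the constant $c_0$ will stay fixed.

\section{The attractor}\label{sec-attr}

Let $\Delta_0$ be the Fourier projection onto the frequencies $|\xi|<1$,
and $\Delta_k$, for $k\ge1$, the projection onto
$2^{k-1}\le|\xi|<2^k$. On the Sobolev space $H^s=H^s(\R)$ we use the
norm
\[
\|u\|_s^2=\sum_{k\ge0}4^{sk}\|\Delta_ku\|^2.
\]
Then $H^{-s}$ is the dual of $H^s$. We need two classical facts. First,
$\|u\|_{1/4}^2$ is comparable with $\|u\|^2+[u]^2$, where
\[
[u]^2=\iint\frac{|u(x)-u(y)|^2}{|x-y|^{3/2}}\,dx\,dy.
\]
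Second, multiplication by the indicator of a half-line is bounded on
$H^{1/4}$ (Strichartz~\cite{Str}). By translation invariance the
operators $\one_B$ are then uniformly bounded over all intervals $B$,
and rescaling gives
\begin{equation}\label{eq-mult}
[\one_Bu]\le C[u].
\end{equation}

Each of the operators $P_t$, $L_t$, $K_{f_w}$, $\one_J$ is a finite sum
of operators $u\mapsto c\one_B\cdot u\circ A$ with $A$ affine, and so is
its adjoint. Hence they are bounded on $H^{1/4}$ and extend to bounded
operators on $H^{-1/4}$, uniformly for $t$ near $\tau$.

\begin{lemma}\label{LY}
For every $n\ge1$, for $t$ near $\tau$ and all $u\in H^{1/4}$,
\[
[P_t^nu]^2\le C(\ell n+1)^2\gamma^n[u]^2+C_n\|u\|^2.
\]
\end{lemma}

\begin{proof}
For $|w|=n$ the map $g_w$ has at most $\ell n+1$ maximal intervals of
linearity $B$. Let $\lambda_{w,B}$ be its slope on $B$, and let $A_B$ be
the affine map that agrees with $f_w$ on $g_w(B)$. Then
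$K_{f_w}u=\sum_B(\one_Bu)\circ A_B$ and
$[v\circ A_B]^2=\lambda_{w,B}^{1/2}[v]^2$. By convexity,
\begin{equation}\label{eq-LY}
[P_t^nu]^2\le(\ell n+1)\sum_{|w|=n}p_w\sum_B
\lambda_{w,B}^{1/2}[\one_Bu]^2.
\end{equation}

Take $\delta$ from Lemma~\ref{slopes}. Let $\chi_k$, $k\in\mathbb Z$, be
equally spaced translates of a smooth function supported in an interval
of length $\delta$, with $\sum\chi_k^2=1$. The vector
$\chi(x)=(\chi_k(x))_k$ has length one, and
$|\chi(x)-\chi(y)|\le C_n\min(1,|x-y|)$. Hence the length of
$v(x)\chi(x)-v(y)\chi(y)$ differs from $|v(x)-v(y)|$ by at most
$C_n\min(1,|x-y|)|v(y)|$. Therefore
\begin{equation}\label{eq-loc}
\Bigl|\Bigl(\sum_k[\chi_kv]^2\Bigr)^{1/2}-[v]\Bigr|\le C_n\|v\|.
\end{equation}
By~\eqref{eq-loc} and~\eqref{eq-mult},
\[
[\one_Bu]^2\le C\sum_{k\sim B}[\chi_ku]^2+C_n\|u\|^2,
\]
where $k\sim B$ means that $\chi_k$ does not vanish almost everywhere on
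$B$. For a fixed $k$, Lemma~\ref{slopes} gives
\[
\sum_{|w|=n}p_w\sum_{B:\,k\sim B}\lambda_{w,B}^{1/2}
\le(\ell n+1)C_0\gamma^n.
\]
We insert the last two estimates into~\eqref{eq-LY} and
use~\eqref{eq-loc} with $v=u$.
\end{proof}

Let $\Pi u=\one_I\cdot(u-\int_Iu)$. This operator is bounded on
$H^{1/4}$. Since $P_t\one_I=\one_I$ and $P_tu$ depends only on $u|_I$,
we have $\Pi P_t\Pi=\Pi P_t$.

\begin{proposition}\label{gap}
There is $\kappa\in(0,1)$ such that for $t$ near $\tau$ and all $n\ge0$,
\begin{align}
\|\Pi P_t^nu\|_{1/4}&\le C\kappa^n\|u\|_{1/4},\label{eq-gap1}\\
\|L_t^nz\|_{-1/4}&\le C\kappa^n\|z\|_{-1/4}
\quad\text{if }\langle z,\one_I\rangle=0.\label{eq-gap2}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{LY} we can fix $N$ such that for $t$ near $\tau$ the
operator $S_t=\Pi P_t^N$ satisfies
$\|S_tu\|_{1/4}\le\frac12\|u\|_{1/4}+C\|u\|$. Let $\beta_j(t)$ be the
norm of $S_t^j$ from $H^{1/4}$ to $L^2$. By induction, the norm of
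$S_t^k$ on $H^{1/4}$ is at most
\begin{equation}\label{eq-KL}
2^{-k}+C\sum_{j<k}2^{j+1-k}\beta_j(t).
\end{equation}
For $j\ge1$ the function $S_t^ju=\Pi P_t^{Nj}u$ depends only on $u|_I$,
and the restrictions to $I$ of the unit ball of $H^{1/4}$ form a
relatively compact subset of $L^2(I)$. Hence $\beta_j(\tau)\to0$ by
Lemma~\ref{mart}(b). For the same reason each $\beta_j$ is continuous,
because $t\mapsto P_t$ is strongly continuous on $L^2$. So for a large
$k$ and $t$ near $\tau$ the number~\eqref{eq-KL} is less than $1/2$.
This proves~\eqref{eq-gap1}.

If $\langle z,\one_I\rangle=0$ and $n\ge1$, then
$\langle L_t^nz,u\rangle=\langle z,\Pi P_t^nu\rangle$,
and~\eqref{eq-gap2} follows.
\end{proof}

By~\eqref{eq-gap2} for $z=L_t\one_I-\one_I$, the probability densities
$L_t^n\one_I$ converge in $H^{-1/4}$. The limit $\nu_t$ is a stationary
probability measure on $I$, and
\begin{equation}\label{eq-nu}
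L_t\nu_t=\nu_t,\qquad\langle\nu_t,\one_I\rangle=1,\qquad
\|\nu_t-L_t^n\one_I\|_{-1/4}\le C\kappa^n.
\end{equation}
In particular $\|\nu_t\|_{-1/4}\le C$. Testing against a bump function,
we get $\nu_t(B)\le C|B|^{1/4}$ for all intervals $B$.

Let $(\Sigma,\sigma,\mu)$ be the two-sided Bernoulli shift with
probabilities $p_i$. Put $F(\omega,x)=(\sigma\omega,f_{\omega_0}(x))$,
and write $F^n(\omega,x)=(\sigma^n\omega,f_\omega^n(x))$ for
$n\in\mathbb Z$. The next theorem is essentially known
(see~\cite{AM,GH,Mal}). We include its short derivation from
Proposition~\ref{gap}, since it identifies $\nu_t$.

\begin{theorem}\label{attr}
For $t$ near $\tau$ there is a measurable function
$\phi\colon\Sigma\to(0,1)$, depending only on the coordinates with
negative indices, whose distribution is $\nu_t$ and such that for almost
every $\omega$:
\begin{enumerate}[(a)]
\item $f_\omega^{-n}(x)$ tends to $0$ if $x<\phi(\omega)$, and to $1$ if
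$x>\phi(\omega)$,
\item $\phi(\sigma\omega)=f_{\omega_0}(\phi(\omega))$,
\item $|f_\omega^n(x)-\phi(\sigma^n\omega)|\le\kappa^{n/4}$ for all
large $n$ and all $x\in[\kappa^n,1-\kappa^n]$,
\item $|f_{\sigma^{-n}\omega}^n(x)-\phi(\omega)|\le\kappa^{n/4}$ for all
large $n$ and all $x\in[\kappa^n,1-\kappa^n]$,
\item for every $x\in(0,1)$ the forward $F$-orbit of $(\omega,x)$ is
equidistributed with respect to the lift of $\mu$ to the graph of
$\phi$.
\end{enumerate}
Moreover, $\nu_t$ is the only stationary probability measure on $(0,1)$.
\end{theorem}

\begin{proof}
Put $I_n=[\kappa^n,1-\kappa^n]$ and $v_n=\Pi P_t^n(\one_I\cdot\id)$.
The function $v_n$ is increasing on $I$, and $\|v_n\|\le C\kappa^n$.
Hence for large $n$
\[
\int|f_\omega^n(I_n)|\,d\mu(\omega)=v_n(1-\kappa^n)-v_n(\kappa^n)
\le2\kappa^{-n/2}\|v_n\|\le C\kappa^{n/2}.
\]
By the Borel--Cantelli Lemma, almost surely both $f_\omega^n(I_n)$ and
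$f_{\sigma^{-n}\omega}^n(I_n)$ have length at most $\kappa^{n/4}$ for
all large $n$.

Thus there are finitely many fiber maps, almost surely
$|f_\omega^n(x)-f_\omega^n(y)|\to0$ for all $x,y\in(0,1)$, and by
Lemma~\ref{mart}(c) the exponents $\sum p_i\log f_i'(x)$, $x=0,1$, are
positive for $t$ near $\tau$. Under these assumptions, Theorem~3.2 and
Lemma~4.1 of~\cite{AM} give a function $\phi\colon\Sigma\to(0,1)$ of the
negative coordinates that satisfies (a), (b), (e), and such that almost
surely $f_{\sigma^{-n}\omega}^n(x)\to\phi(\omega)$ for all $x\in(0,1)$.

Choosing $x$ uniformly at random and using~\eqref{eq-nu}, we see that
the distribution of $\phi$ is $\nu_t$. Choosing $x$ according to any
stationary measure on $(0,1)$, we get uniqueness. Finally,
$\sum_n\nu_t(I\setminus I_n)<\infty$, so almost surely both
$\phi(\omega)$ and $\phi(\sigma^{-n}\omega)$ belong to $I_n$ for large
$n$. Together with (b), this gives (c) and (d).
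\end{proof}

\section{Measures}\label{sec-meas}

We now estimate the numbers
\[
N_k(t)=\|\Delta_k\nu_t\|.
\]
Our aim is to show that on average over $t$ they decay exponentially. We
start by showing that they cannot grow fast.

\begin{lemma}\label{apriori}
Let $s>0$. For $t$ near $\tau$ and all $k$ we have
$N_k(t)\le C_s2^{sk}$.
\end{lemma}

\begin{proof}
Let $n$ be the least integer with $\kappa^n\le2^{-k/4}$, so that
$n\le Ck$. By~\eqref{eq-nu},
$N_k(t)\le\|L_t^n\one_I\|+C2^{k/4}\kappa^n\le\|L_t^n\one_I\|+C$. Now
apply Lemma~\ref{growth} with a small $\eps$.
\end{proof}

If an operator $A$ has norm at most $\Lambda$ on both $H^{1/4}$ and
$H^{-1/4}$, then, directly from the definition of the norms,
\begin{equation}\label{eq-off}
\|\Delta_kA\Delta_j\|\le\Lambda2^{-|j-k|/4}.
\end{equation}
An \emph{$s$-weight} is a positive sequence $W=(W_k)_{k\ge0}$ with
$2^{-s}\le W_{k+1}/W_k\le2^s$ for all $k$. We write
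$Wz=\sum W_k\Delta_kz$. Weights allow us to apply Lemma~\ref{almost} to
$\nu_t$, although we do not know yet that it is a function.

\begin{lemma}\label{weights}
For every word $w$ and $\eps>0$ there is $s\in(0,1/16]$ such that for
$t$ near $\tau$ and every $s$-weight $W$ with $W\nu_t\in L^2$,
\[
\|W\one_J\nu_t\|\ge c_0\|W\nu_t\|\qquad\text{and}\qquad
\|W\one_J(K_{f_w}\nu_t-\nu_t)\|\le\eps\|W\nu_t\|.
\]
\end{lemma}

\begin{proof}
Let $A$ be as in~\eqref{eq-off}, and put $u=W\nu_t$. We have
\[
\Delta_k(WA\nu_t-Au)=\sum_j\Bigl(\frac{W_k}{W_j}-1\Bigr)
\Delta_kA\Delta_ju,
\]
and $|W_k/W_j-1|\le s|j-k|2^{|j-k|/16}$ if $s\le1/16$.
By~\eqref{eq-off} and Young's inequality for convolutions of sequences,
\begin{equation}\label{eq-comm}
\|WA\nu_t-Au\|\le C\Lambda s\|u\|.
\end{equation}
For $A=L_t$ this says that $\|u-L_tu\|\le Cs\|u\|$. By
Lemma~\ref{almost}, if $s$ is small enough and $t$ is near $\tau$, this
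inequality implies
\[
\|\one_Ju\|\ge2c_0\|u\|\qquad\text{and}\qquad
\|K_{f_w}u-u\|\le\frac\eps2\|u\|.
\]
It remains to use~\eqref{eq-comm} for $A=\one_J$ and
$A=\one_JK_{f_w}-\one_J$, decreasing $s$ if necessary.
\end{proof}

Next we look at how $\nu_t$ changes with $t$.

\begin{lemma}\label{param}
For $t,t'$ near $\tau$,
\[
\|\nu_t-\nu_{t'}\|_{-1/4}\le C\sum_{j\ge0}2^{-j/4}
\min\bigl(1,2^j|t-t'|\bigr)^{1/2}N_j(t).
\]
\end{lemma}

\begin{proof}
The difference $z=\nu_t-\nu_{t'}$ satisfies $\langle z,\one_I\rangle=0$
and $z-L_{t'}z=(L_t-L_{t'})\nu_t$. Summing a geometric series, we get
from~\eqref{eq-gap2} that
$\|z\|_{-1/4}\le C\|(L_t-L_{t'})\nu_t\|_{-1/4}$. Put $\eta=|t-t'|$ and
$v=\Delta_j\nu_t$. It is enough to show that
\begin{equation}\label{eq-par}
\|(L_t-L_{t'})v\|_{-1/4}\le C2^{-j/4}\min(1,2^j\eta)^{1/2}\|v\|.
\end{equation}
If $2^j\eta\ge1$, this holds because the operators are bounded on
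$H^{-1/4}$. Assume that $2^j\eta<1$.

We have $\|v'\|\le C2^j\|v\|$ and $\sup|v|\le C2^{j/2}\|v\|$. The
function $L_tv$ is a sum of $m(\ell+1)$ terms $c\one_B\cdot v\circ A$,
where $c$, the endpoints of $B\subset I$ and the coefficients of the
affine map $A$ are Lipschitz functions of $t$. Changing $c$, $B$ and $A$
one at a time, we get
\[
\|(L_t-L_{t'})v\|\le C\bigl(\eta\|v\|+\eta^{1/2}\sup|v|
+\eta\|v'\|\bigr)\le C(2^j\eta)^{1/2}\|v\|.
\]

Let $V(x)=\int_0^xv$, and let $G$ be the difference between the
functions $\sum p_iK_{g_i}V$ formed for $t$ and for $t'$. Since
$G(0)=G(1)=0$, we have $G'=(L_t-L_{t'})v$ on $\R$. On $I$ we have
$|V|\le\|v\|$, and if $|x-x'|\le C\eta$, then
\[
|V(x)-V(x')|^2\le C\eta\int_{x-C\eta}^{x+C\eta}|v|^2.
\]
We apply this to the values of $g_i(y)$ for $t$ and $t'$, and integrate
over $y\in I$. This gives $\|G\|\le C\eta\|v\|$, so
$\|(L_t-L_{t'})v\|_{-1}\le C\eta\|v\|$.

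By H\"older's inequality,
$\|\cdot\|_{-1/4}\le\|\cdot\|^{3/4}\|\cdot\|_{-1}^{1/4}$. Hence the
left-hand side of~\eqref{eq-par} is at most
$C2^{-j/4}(2^j\eta)^{5/8}\|v\|$, and~\eqref{eq-par} follows.
\end{proof}

Combining this with Lemma~\ref{apriori} for $s=1/8$, we get for $t,t'$
near $\tau$
\begin{equation}\label{eq-holder}
\|\nu_t-\nu_{t'}\|_{-1/4}\le C|t-t'|^{1/8}.
\end{equation}

For $\rho\in[1/2,2]$ let $D_\rho u(x)=\one_J(x)u(\rho x)$. These
operators are uniformly bounded on $H^{1/4}$ and $H^{-1/4}$. For an
interval $Y\subset[1/2,2]$ put $A_Y=|Y|^{-1}\int_YD_\rho\,d\rho$.

\begin{lemma}\label{dil}
For all $j,k\ge0$ we have
\[
\|\Delta_kA_Y\Delta_j\|\le C(2^k|Y|)^{-1/10}2^{-|j-k|/8}.
\]
\end{lemma}

\begin{proof}
Let $Y=[\rho_1,\rho_2]$ and $v=\Delta_ju$. If $j\ge1$, then $v=V'$ with
$\|V\|\le C2^{-j}\|v\|$, and
\[
A_Yv(x)=\one_J(x)\frac{V(\rho_2x)-V(\rho_1x)}{x|Y|}.
\]
Since $J$ is bounded away from $0$, we get
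\[
\|\Delta_kA_Y\Delta_j\|\le\frac{C}{2^j|Y|}\le\frac{C2^{|j-k|}}{2^k|Y|}.
\]
This also holds for $j=0$, because $|Y|\le2$. On the other hand,
by~\eqref{eq-off} the same norm is at most $C2^{-|j-k|/4}$. We multiply
these two bounds, raised to the powers $1/10$ and $9/10$ respectively.
\end{proof}

For $t$ near $\tau$ define
\[
\alpha(t)=-\log f_0'(0),\qquad\beta(t)=\log f_1'(0),\qquad
R(t)=\frac{\alpha(t)}{\beta(t)}.
\]
These functions are smooth and positive.

\begin{proposition}\label{integral}
Let $\cV$ be an affine subspace of the parameter space, passing through
$\tau$, such that the differential of $R|_\cV$ at $\tau$ is not zero.
Then there are $s\in(0,1/16]$ and a cube $U\subset\cV$ centered at
$\tau$ such that
\begin{equation}\label{eq-int}
\int_U\sum_{k\ge0}4^{sk}N_k(t)^2\,dt<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $e$ be a unit vector parallel to $\cV$ with
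$\partial_eR(\tau)\ne0$. Let $M$ be a large integer. Its value will
depend only on $c_0$ and on constants $C$, and hence only on $\tau$.

We first find a dilation that changes fast with the parameter. For
positive integers $n_0,n_1$ put
$\rho(t)=\exp(n_1\beta(t)-n_0\alpha(t))$. By Dirichlet's approximation
theorem there are such pairs with $n_0$ arbitrarily large and
$1/2<\rho(\tau)<2$. Since
\[
\partial_e\log\rho=\frac{\partial_e\beta}{\beta}\log\rho
-n_0\beta\,\partial_eR,
\]
we can fix a pair for which also $|\partial_e\rho(\tau)|>4^M$. Let $w$
be the word with $f_w=f_1^{n_1}\circ f_0^{n_0}$. If $\rho(t)\le2$ and
$x\le r$, then all points that appear in the computation of $f_w(x)$ lie
in $[0,2r]$. Therefore $f_w(x)=\rho(t)x$, and for $t$ near $\tau$
\[
\one_JK_{f_w}=D_{\rho(t)}.
\]

Take $s$ from Lemma~\ref{weights} for this $w$ and $\eps=2^{-M}$. Let
$U\subset\cV$ be a cube centered at $\tau$, with an edge parallel to $e$
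and side $2^{-k_0}\le1$. We take it so small that on $U$ the conclusions
of Lemmas~\ref{weights} and~\ref{param} hold, and
\[
N_k\le C_s2^{sk/2},\qquad\frac12\le\rho\le2,\qquad
|\partial_e\rho|\ge4^M,\qquad
\max_U|\partial_e\rho|\le2\min_U|\partial_e\rho|.
\]
Let $\Theta\subset U$ be a segment of length $2^{-k_0}$ parallel to $e$.
Fix a positive integer $n$ and consider the $s$-weight
$W_k=2^{s(n-|k-n|)}$. By the bound on $N_k$, the number
\[
Z=\Bigl(\int_\Theta\|W\nu_t\|^2\,dt\Bigr)^{1/2}
\]
is finite. We will bound it independently of $n$ and $\Theta$.

Put $E_t=(D_{\rho(t)}-\one_J)\nu_t$. For all $t,t'\in\Theta$ we have the
identity
\begin{equation}\label{eq-id}
\one_J\nu_t=(\one_J-D_{\rho(t')})(\nu_t-\nu_{t'})
+D_{\rho(t')}\nu_t-E_{t'}.
\end{equation}
For $k\ge k_0$ divide $\Theta$ into segments of length $2^{-k-M}$, and
let $Q=Q_k(t)$ be the one that contains $t$. Then $Y=\rho(Q)$ is an
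interval with $2^k|Y|\ge2^M$. We apply $\Delta_k$ to~\eqref{eq-id} and
average over $t'\in Q$ with the density $|\partial_e\rho(t')|/|Y|$,
which is at most $2/|Q|$.

By Lemma~\ref{param}, the contribution of the first term has norm at
most
\[
C\sum_j2^{(k-j)/4}\min(1,2^{j-k-M})^{1/2}N_j(t)
=C\sum_j2^{-(M+|j-k-M|)/4}N_j(t).
\]
Here $M+|j-k-M|\ge\max(M,|j-k|)\ge(M+|j-k|)/2$. The second term
contributes $\Delta_kA_Y\nu_t$, which we estimate by Lemma~\ref{dil}.
Altogether,
\begin{equation}\label{eq-key}
\|\Delta_k\one_J\nu_t\|\le C2^{-M/10}\sum_j2^{-|j-k|/8}N_j(t)
+\frac2{|Q|}\int_Q\|\Delta_kE_{t'}\|\,dt'.
\end{equation}
The constant $C$ does not depend on $M$ or $w$, since $w$ enters only
through the operators $D_\rho$ with $1/2\le\rho\le2$.

Multiply~\eqref{eq-key} by $W_k$ and take the $L^2$ norm with respect to
$t\in\Theta$ and $k\ge k_0$. Since $W_k\le2^{|j-k|/16}W_j$, by Young's
inequality the first term on the right gives at most $C2^{-M/10}Z$.
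Averaging over the elements of a partition does not increase the norm in
$L^2(\Theta)$, so by Lemma~\ref{weights} the second term gives at most
\[
2\Bigl(\int_\Theta\|WE_t\|^2\,dt\Bigr)^{1/2}\le2^{1-M}Z.
\]
The same norm of $W_k\|\Delta_k\one_J\nu_t\|$ over $k<k_0$ is at most
$C2^{k_0}$, because $\|\one_J\nu_t\|_{-1/4}\le C$ and $W_k\le2^{sk}$.
Hence the first inequality of Lemma~\ref{weights} gives
\[
c_0Z\le\Bigl(\int_\Theta\|W\one_J\nu_t\|^2\,dt\Bigr)^{1/2}
\le C2^{k_0}+\bigl(C2^{-M/10}+2^{1-M}\bigr)Z.
\]

We choose $M$ so that the last bracket is at most $c_0/2$. Since $Z$ is
finite, we get $Z\le C2^{k_0}$. As $n\to\infty$, the numbers $W_k$
increase to $2^{sk}$. Now~\eqref{eq-int} follows from the Monotone
Convergence Theorem and Fubini's Theorem.
\end{proof}

\begin{theorem}\label{general}
Assume that a system $\tau$ satisfies \textup{(I)--(III)}, and that
$\cV$ is a $d$-dimensional affine subspace through $\tau$ such that the
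differential of $R|_\cV$ at $\tau$ is not zero. Then there are
$s_0\in(0,1)$, a neighborhood $U$ of $\tau$ in $\cV$, and a set
$X\subset U$ of Hausdorff dimension at most $d-s_0$, such that for every
$t\in U\setminus X$ the measure $\nu_t$ is absolutely continuous, with a
density in $H^{s_0}$.
\end{theorem}

\begin{proof}
Take $s$ and $U$ from Proposition~\ref{integral}, with $U$ so small
that~\eqref{eq-holder} holds on it. Let
$X_k=\{t\in U:N_k(t)>2^{-sk/2}\}$, and let $X$ be the set of points that
belong to infinitely many $X_k$. If $t\in U\setminus X$, then
$\nu_t\in H^{s/3}\subset L^2$.

By~\eqref{eq-holder}, if $|t-t'|\le2^{-3k}$, then
$|N_k(t)-N_k(t')|\le C2^{-k/8}$. So for large $k$ we have
$N_k\ge\frac12\,2^{-sk/2}$ on the $2^{-3k}$-neighborhood of $X_k$ in
$U$. By~\eqref{eq-int} and Chebyshev's inequality, this neighborhood has
measure $O(2^{-sk})$. Taking a maximal $2^{1-3k}$-separated subset of
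$X_k$, we cover $X_k$ by $O(2^{(3d-s)k})$ balls of radius $2^{1-3k}$.
Hence the Hausdorff dimension of $X$ is at most $d-s/3$, and we can take
$s_0=s/3$.
\end{proof}

The assumption on $\cV$ always holds for the whole parameter space,
since moving the first vertex of $f_0$ vertically changes $\alpha$ at a
nonzero rate and does not change $\beta$.

\section{Homeomorphisms with two pieces}\label{sec-two}

We return to the space $\cA$. Thus $m=2$, $\ell=1$, and
$f_0(x)<x<f_1(x)$ for $x\in(0,1)$. Every system in $\cL$ satisfies (I)
and (II). Its critical value may be fixed by some $g_w$, so (III) needs
a separate proof. The tent function that we use corresponds to the
logarithmic metric of~\cite[Section~5]{AM}.

\begin{lemma}\label{tame}
Every system in $\cL$ satisfies \textup{(III)}.
\end{lemma}

\begin{proof}
Since $p_0g_0+p_1g_1=\id$, both maps have the same critical value $v$.
Let $a_i$ and $b_i$ be the slopes of $g_i$ on $[0,v]$ and $[v,1]$. Then
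\[
\sum p_ia_i=\sum p_ib_i=1,\qquad a_0>1>b_0,\qquad a_1<1<b_1.
\]
Put $\psi(y)=\min\bigl(y/v,(1-y)/(1-v)\bigr)$. We have
$\psi(g_i(y))\le a_i\psi(y)$ for $y\le v$, and
$\psi(g_i(y))\le b_i\psi(y)$ for $y\ge v$. Hence for $0<\te<1/2$ we get
$T(\psi^\te)\le\lambda\psi^\te$, where $\lambda$ is the largest of the
numbers
\[
\sum p_ia_i^{1/2+\te},\qquad\sum p_ib_i^{1/2+\te},\qquad
\sum p_i\max(a_i,b_i)^{1/2}\min(a_i,b_i)^\te.
\]
They correspond to $y<v$, $y>v$ and $y=v$. The first two are less than
$1$ by strict concavity. As $\te\to1/2$, the third one tends to
$\sum p_i\sqrt{a_ib_i}<\sum p_i(a_i+b_i)/2=1$. We fix $\te$ for which
$\lambda<1$.

For $y\ne v$ the number $T1(y)$ equals $\sum p_ia_i^{1/2}$ or
$\sum p_ib_i^{1/2}$, and both are less than $1$. At the remaining point
we have $\psi(v)=1$. Therefore, for a small $\eps>0$, the function
$u=\psi^\te+\eps$ satisfies $Tu\le\lambda'u$ on $I$ with some
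$\lambda'<1$. Thus $T^n1\le T^nu/\eps\le(\lambda')^n(1+\eps)/\eps$, and
(III) follows.
\end{proof}

The next lemma is a measurable version of the known fact that a system
without resonance at $0$ is minimal (see~\cite[Proposition~2.6]{BS1}).

\begin{lemma}\label{equiv}
If $t\in\cA$ and $R(t)$ is irrational, then every absolutely continuous
stationary probability measure is equivalent to the Lebesgue measure on
$I$.
\end{lemma}

\begin{proof}
All inclusions below are up to sets of measure zero. Let $G$ be the set
where the density is positive. By stationarity, $f_i(G)\subset G$ for
$i=0,1$. Let $B=(0,r)$ be an interval on which both maps are linear.
Applying a high iterate of $f_0$, we see that $|G\cap B|>0$.

Let $\rho=f_0'(0)^{n_0}f_1'(0)^{n_1}$ with $n_0,n_1\ge0$. If $x$ and
$\rho x$ belong to $B$, then $f_1^{n_1}(f_0^{n_0}(x))=\rho x$. Hence
\[
|\rho\cdot(G\cap B)\cap(B\setminus G)|=0.
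\]
Such numbers $\rho$ are dense in $(0,\infty)$, because $R(t)$ is
irrational. The left-hand side is continuous in $\rho$, so it vanishes
for all $\rho>0$. Integrating over $\rho$ and using Fubini's Theorem, we
get $|B\setminus G|=0$. Finally, $(0,1)=\bigcup_nf_1^n(B)\subset G$.
\end{proof}

In our coordinates $\cS$ is an open subset of an affine plane: the
vertices of $f_0$ and $f_1$ are $(x,y)$ and $(1-x,1-y)$, with $y<x$. The
set $\cL\cap\cS$ is the curve $1/a+1/b=2$ of~\cite{AM}.

\begin{theorem}\label{main}
Let $\cV=\cA$ and $d=5$, or let $\cV=\cS$ and $d=2$. For every
$\tau\in\cL\cap\cV$ there are $s_0>0$, a neighborhood $U$ of $\tau$ in
$\cV$, and a set $X\subset U$ of Hausdorff dimension at most $d-s_0$,
such that:
\begin{enumerate}[(a)]
\item for every $t\in U$ there is a function $\phi$ with all the
properties listed in Theorem~\ref{attr}; in particular, its graph is an
exponential forward and pullback attractor,
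\item for every $t\in U\setminus X$ the distribution $\nu_t$ of $\phi$
is equivalent to the Lebesgue measure on $I$, and its density belongs to
$H^{s_0}$,
\item for every $t\in U\setminus X$ and Lebesgue almost every $x\in I$
the set $\phi^{-1}(x)$ is dense in $\Sigma$.
\end{enumerate}
In particular, these conclusions hold for Lebesgue almost every system
in an open subset of $\cV$ that contains $\cL\cap\cV$, with $s_0$
depending on the system.
\end{theorem}

\begin{proof}
By Lemma~\ref{tame}, the system $\tau$ satisfies (I)--(III), so (a)
follows from Theorem~\ref{attr}.

We already know that the differential of $R$ on $\cA$ does not vanish.
On $\cS$ the slopes $a=y/x$ and $b=(1-y)/(1-x)$ are smooth coordinates,
with inverse $x=(b-1)/(b-a)$, $y=ax$. Since $R=-\log a/\log b$, the
differential of $R|_\cS$ does not vanish either. Thus
Theorem~\ref{general} applies in both cases. We add to its exceptional
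set all $t\in U$ with $R(t)$ rational. They lie on countably many smooth
hypersurfaces, so the bound on the dimension is preserved. Now (b)
follows from Lemma~\ref{equiv}.

For (c) we argue as in~\cite[Theorem~6.3]{AM}. Let $\Gamma$ be a
cylinder given by the coordinates $\omega_{-n},\dots,\omega_n$. Almost
everywhere on $\Gamma$ we have $\phi(\omega)=h(\phi(\sigma^{-n}\omega))$,
where $h$ is a fixed piecewise linear homeomorphism. The variable
$\phi(\sigma^{-n}\omega)$ depends only on the coordinates with indices
less than $-n$. So the conditional distribution of $\phi$ on $\Gamma$ is
$h_*\nu_t$, which by (b) is equivalent to the Lebesgue measure. By
Lusin's Theorem, $\phi(\Gamma)$ contains a countable union of compact
sets of full Lebesgue measure. There are countably many cylinders, so
for almost every $x$ the set $\phi^{-1}(x)$ meets all of them.
\end{proof}

\section{Singular vs.\ absolutely continuous case}\label{sec-vs}

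We now put Theorem~\ref{main} next to two results of Bara\'nski and
\'Spiewak on symmetric systems. By~\cite[Theorem~2.1]{BS2}, the
stationary measure is singular if $b=a^{-\te}$, where
\[
1<\te<\frac32\qquad\text{and}\qquad
\log_2a<\frac{1-4\te}{(\te-1)(3/2-\te)}.
\]
These conditions define a nonempty open subset of $\cS$. Hence neither
type of measure is typical.

\begin{corollary}
The systems with a singular stationary measure on $(0,1)$, and those
with an absolutely continuous one, both form subsets of $\cS$ of
positive Lebesgue measure.
\end{corollary}

The two types are not separated from each other. For an integer $k\ge2$
let $\eta_k$ be the root of $\eta^{k+1}-2\eta+1=0$ in $(1/2,1)$.
By~\cite[Theorem~2.10 and Remark~2.11]{BS1}, if $b=a^{-k}$ and
$a<\eta_k$, then the stationary measure is supported on a set of
Hausdorff dimension $\log\eta_k/\log a<1$. At the endpoint $a=\eta_k$ of
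this curve we have $1/a+1/b=1/\eta_k+\eta_k^k=2$, so the endpoint
belongs to $\cL$. Together with Theorem~\ref{main}, this gives the
following.

\begin{corollary}
For every $k\ge2$ and every sufficiently small neighborhood $U$ of the
point $(a,b)=(\eta_k,\eta_k^{-k})$ in $\cS$, the set of $t\in U$ for
which $\nu_t$ is singular has Hausdorff dimension at least $1$ and less
than $2$. In particular, the exceptional set in Theorem~\ref{main}
cannot be omitted.
\end{corollary}

\end{document}
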